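\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\mathsf{w}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[The 0-1 property for Deodhar elements]{A computer-free proof of the 0-1 property for Deodhar elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Jones's theorem that the Kazhdan--Lusztig coefficient
$\mu(x,w)$ is 0 or 1 for every Deodhar element $w$ of a finite Weyl group.  A
larger value would produce an asymmetric component in the fiber square of a
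Bott--Samelson resolution.  We exclude this by comparing codimensions with the
Euler characteristic of a graph that is chordal, or becomes chordal when one
vertex is removed.  The proof uses neither the classification of Deodhar
elements nor a computer.
\end{abstract}

\maketitle

\section{Introduction to the 0-1 property for Deodhar elements}

In this paper we prove by hand that $\mu(x,w)\le 1$ whenever $w$ is a Deodhar
element of a finite Weyl group.  Here $\mu(x,w)$ is the coefficient of
$q^{(l(w)-l(x)-1)/2}$ in the Kazhdan--Lusztig polynomial $P_{x,w}(q)$.  These
numbers are the edge weights of the $W$-graphs of \cite{KL}, and the Deodhar
elements are those for which $C'_w$ is the product of the $C'_s$ along a reduced
expression.

The coefficients $\mu(x,w)$ can exceed 1 in $S_{10}$ \cite{MW}, and their
maximum over $S_n$ grows at least exponentially \cite{GLTV}.  They are known to
lie in $\{0,1\}$ in the following situations, among others.
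\begin{enumerate}
\item The group is $S_n$ with $n\le 9$ \cite{MW}.
\item The group is $S_n$ and $a(x)<a(w)$ for Lusztig's $a$-function \cite{Xi}.
\item The element $x$ is fully commutative of type $A$ \cite{Gr2} or $D$ \cite{Ge}.
\end{enumerate}
Our subject is the following result, which restricts neither the rank nor $x$.

\begin{theorem}[Jones \cite{J}]\label{t:main}
Let $W$ be a finite Weyl group and let $w\in W$ be Deodhar.  Then
$\mu(x,w)\in\{0,1\}$ for all $x\in W$.
\end{theorem}

The proof in \cite{J}, which is the only one we know of, builds on the
classification of Deodhar elements in \cite{BW,BJ}.  It compares pairs of
decorated heaps case by case in types $A$ and $D$, and it uses a computer for two
heaps of type $D$ and for all of the exceptional types.

We replace a pair of masks by a single sequence of relative positions, in which
$x$ no longer appears.  It then suffices to show that certain sequences consist
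of involutions.  When the Coxeter graph is linear, this follows from one local
inequality and a standard property of chordal graphs.  The same argument covers
types $D$ and $E$ together once two kinds of exceptional vertices are accounted
for.  Locating these takes three cases, which concern only the reduced word.
Example~\ref{e:free} shows that some input from the Coxeter graph is needed.

Several ingredients have earlier sources.  The cells attached to masks are due
to Gaussent \cite{Ga}.  Testing a monomial by pairing it with itself is the
method of Lusztig \cite{L}, and our use of the exchange of two factors is a form
of Gelfand's trick.  Our gaps are the edges of a heap in the sense of Green
\cite{Gr1}.  Our graph plays the part of the defect graph of \cite{BW,J}, and our
eyes are modeled on the I-shapes of \cite{BJ}.  Lemmas~\ref{l:two},
\ref{l:cycle} and \ref{l:stack} recover the short-braid, hexagon and 4-stack
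obstructions of \cite{BW,BJ}; we prove them directly.

Section~\ref{s:background} reduces the theorem to a statement about paths, and
Section~\ref{s:paths} estimates the cost of a path.  Types $A$, $B$, $F$ and $G$
are settled in Section~\ref{s:linear}, and types $D$ and $E$ in
Sections~\ref{s:eyes} and \ref{s:de}.

\section{Background and introduction to paths}\label{s:background}

We follow \cite{BB} for Coxeter groups.  Besides the subword property of Bruhat
order, we use two forms of the lifting property \cite[Proposition 2.2.7]{BB} and
their left-handed versions.  For a generator $r$,
\begin{align}
&\text{if $ur>u$, then $u\le y\iff u\le yr$;}\label{e:lift1}\\
&\text{if $u\le y$, then $ur\le\max(y,yr)$.}\label{e:lift2}
\end{align}
A graph is \emph{chordal} if it has no induced cycle of length at least 4.  A
vertex is \emph{simplicial} if its neighbors form a clique.  Dirac's theorem
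\cite{Di} says that a chordal graph is complete or has two non-adjacent
simplicial vertices.  We write $\chi$ for the sum of $(-1)^{|K|-1}$ over the
nonempty cliques $K$ of a graph.

\subsection{Deodhar's Theorem}

Let $\w=\w_1\cdots\w_l$ be a reduced expression for $w$.  A \emph{mask} is a
vector $\s\in\{0,1\}^l$.  Put $x_j=\w_1^{\s_1}\cdots\w_j^{\s_j}$ and
$\w^\s=x_l$, and let $d(\s)$ be the number of $j$ with $x_{j-1}\w_j<x_{j-1}$.
The element $w$ is \emph{Deodhar} if
\begin{equation}\label{e:deodhar}
l(\w^\s)+2d(\s)\le l-1\qquad\text{for all }\s\ne(1,\dots,1).
\end{equation}

\begin{theorem}[\cite{De}; see also {\cite[Section 2]{BJ}}]
In a finite Weyl group, condition \eqref{e:deodhar} does not depend on the
reduced expression.  When it holds, $P_{x,w}(q)=\sum_{\w^\s=x}q^{d(\s)}$.
\end{theorem}

Thus $\mu(x,w)$ counts the masks with product $x$ that give equality in
\eqref{e:deodhar}.  The zeros of such a mask lie in a single irreducible factor
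of $W$, namely the one in which $x$ and $w$ differ.  So we assume that $W$ is
irreducible.

\subsection{Paths}

For $y\in W$ and a generator $s$, put
\[
c(y,s)=\begin{cases}
-1&\text{if $sy<y$ and $ys<y$},\\
\phantom{-}1&\text{if $sy>y$, $ys>y$ and $sy\ne ys$},\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]

\begin{definition}
Let $\w=\w_1\cdots\w_l$ be any word, and call its positions \emph{entries}.  A
\emph{path} is a sequence $z=(z_0,\dots,z_l)$ in $W$ with $z_0=z_l=1$ and
$z_j\in\langle\w_j\rangle z_{j-1}\langle\w_j\rangle$.  It is \emph{trivial} if
all $z_j=1$.  The entry $j$ has a \emph{lower half} $(z_{j-1},\w_j)$ and an
\emph{upper half} $(z_j,\w_j)$.  The \emph{cost} $C(z)$ is the sum of $c$ over
all $2l$ halves.  A half $(y,s)$ is \emph{one-sided} if exactly one of $sy<y$
and $ys<y$ holds.
\end{definition}

Take a complex flag variety with Weyl group $W$, and write $\pos(F,F')\in W$ for
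relative position.  The \emph{$s$-line} through $F$ is the projective line of
all $F'$ with $\pos(F,F')\in\{1,s\}$.  Fix a flag $F_0$.  The Bott--Samelson
variety $Z$ consists of the sequences $(F_0,\dots,F_l)$ in which $F_j$ lies on
the $\w_j$-line through $F_{j-1}$.  Let
\[
Y=\{(F_\bullet,F'_\bullet)\in Z\times Z: F_l=F'_l\}.
\]
This is the disjoint union, over all paths $z$, of the locally closed sets $Y_z$
on which $\pos(F_j,F'_j)=z_j$ for all $j$.

\begin{lemma}\label{l:dim}
The set $Y_z$ is irreducible of dimension $l-C(z)/2$.
\end{lemma}
\begin{proof}
Let $s=\w_j$.  Given $(F_{j-1},F'_{j-1})$, the pair $(F_j,F'_j)$ ranges over a
product of two $s$-lines.  If $sz_j\ne z_js$, relative position divides this
product into a point, two affine lines and an affine plane, in order of length.
If $sz_j=z_js$, it divides the product into the graph of an isomorphism and its
complement.  In either case the part belonging to $z_j$ is irreducible of
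dimension $1-c(z_j,s)$.  So $Y_z$ is an iterated fiber bundle with irreducible
fibers, of dimension $l-\sum_jc(z_j,\w_j)$.  Since
$c(z_j,s)-c(z_{j-1},s)=l(z_{j-1})-l(z_j)$, the upper halves contribute exactly
half of $C(z)$.
\end{proof}

\begin{proposition}\label{p:reduce}
Let $\w$ be a reduced expression for a Deodhar element $w$.
\begin{enumerate}
\item Every nontrivial path has cost at least $2$.
\item If every path of cost $2$ has at most one one-sided half, then
$\mu(x,w)\le1$ for all $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each point of $Z$, the positions $\pos(F_0,F_j)$ are the partial products
$x_j$ of a unique mask.  This gives a second partition of $Y$, into locally
closed sets $Y_{\s,\g}$ indexed by pairs of masks with a common product $x$.
Choose $F_l$ in its Schubert cell and work backwards.  Given $F_j$, the flag
$F_{j-1}$ ranges over an affine line if $x_{j-1}\w_j<x_{j-1}$, and is determined
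otherwise.  So $Y_{\s,\g}$ is irreducible of dimension $l(x)+d(\s)+d(\g)$.  The
piece with $x=w$ lies in the diagonal, and the others have dimension at most
$l-1$ by \eqref{e:deodhar}.  If $z$ is nontrivial then $Y_z$ misses the
diagonal, so (1) follows from Lemma~\ref{l:dim}.

Suppose $\mu(x,w)\ge2$.  Then some $Y_{\s,\g}$ with $\s\ne\g$ has dimension
$l-1$.  Its generic point lies in some $Y_z$ with $z$ nontrivial.  By (1), the
two sets have the same closure and $C(z)=2$.  Exchanging $F_\bullet$ and
$F'_\bullet$ moves this closure, because $Y_{\s,\g}$ and $Y_{\g,\s}$ are
disjoint.  The exchange replaces each $z_j$ by $z_j^{-1}$, so $z_j\ne z_j^{-1}$
for some $j$.

Take the first such $j$, and put $s=\w_j$ and $y=z_{j-1}=y^{-1}$.  Then
$sy\ne ys$ and $z_j\in\{sy,ys\}$.  Also $y$ is the shortest or the longest of
the four elements of $\langle s\rangle y\langle s\rangle$.  Hence the upper half
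of $j$ is one-sided.  In the same way the last such $j$ gives a one-sided lower
half at $j+1$.  This proves (2).
\end{proof}

\begin{example}\label{e:free}
In the Coxeter group on $r,s,t$ with no braid relations, $\w=strst$ satisfies
\eqref{e:deodhar}.  The masks $11000$ and $10001$ both have product $st$ and
give equality, so Theorem~\ref{t:main} fails in this group.  The path
$(1,s,st,st,t,1)$ has cost 2 and two one-sided halves.
\end{example}

From now on $\w$ is a reduced expression for a Deodhar element.  We only use
Proposition~\ref{p:reduce}(1), which is unaffected by reversing $\w$.

\subsection{Gaps}

The entries carrying a generator $s$ form \emph{column $s$}.  A \emph{gap} is a
pair $i<k$ of successive entries of one column, called its \emph{ends}.  It
\emph{spans} the entries $j$ with $i<j<k$ whose columns are adjacent to its own
in the Coxeter graph.  Let $\nu(g)$ be the number of entries spanned by a gap
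$g$.  We call $g$ \emph{narrow} if $\nu(g)=2$ and \emph{wide} if $\nu(g)>2$.

\begin{lemma}\label{l:two}
Every gap has $\nu(g)\ge2$.  If $s$ and $t$ are adjacent, and the part of the
Coxeter graph on the $t$ side of their edge is linear with $t$ at one end, then
any two entries of column $t$ are separated by an entry of column $s$.
\end{lemma}
\begin{proof}
For a gap $g=(i,k)$, let $z_j=\w_i$ when $i\le j<k$ and $z_j=1$ otherwise.  This
path has cost $2\nu(g)-2$, so $\nu(g)\ge2$.  Hence a gap of column $t$ spanning
no $s$ spans two successive entries of the next column, with no $t$ between
them.  Repeating this gives a contradiction at the end of the graph.
\end{proof}

Two gaps \emph{overlap} if one spans an end of the other.  The \emph{gap graph}
$H$ has the gaps as vertices, and joins two gaps if they overlap or span a
common entry.

Two gaps cannot span two common entries, since a gap lying between those entries
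in their column would have $\nu\le1$ by Lemma~\ref{l:two}.  The columns of a
clique are pairwise at distance 1 or 2 in a tree, and pairwise intersecting
intervals have a common point.  It follows that a clique of $H$ with at least
two vertices is of one of the following kinds:
\begin{enumerate}
\item[(K1)] two overlapping gaps;
\item[(K2)] two or three gaps spanning a common entry, which is unique;
\item[(K3)] a clique of kind (K2) together with a gap having that entry as an end.
\end{enumerate}

\begin{definition}
A column \emph{flanks} a gap $h$ if it is adjacent to the column of $h$ and has
entries both before and after $h$.  Its gaps that overlap $h$ are called
\emph{flanks} of $h$.  An \emph{eye} is a gap with at least two flanking columns.
\end{definition}

\section{Properties of paths}\label{s:paths}

Fix a nontrivial path $z$.  By \eqref{e:lift1}, the truth of $u\le z_j$ can
change only at entries whose generator is a left or right descent of $u$.  So
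the following notions do not depend on the choice of $j$.

\begin{definition}
A gap $(i,k)$ of column $s$ is \emph{active} if $s\le z_j$ for $i\le j<k$.  It
is \emph{thick} if $stt's\le z_j$ for $i\le j<k$, where $t\ne t'$ are two
generators adjacent to $s$.  Let $\Gamma$ be the set of active gaps.  An edge of
$H$ within $\Gamma$ is \emph{balanced} in the following cases.
\begin{enumerate}
\item The gaps overlap, lie in columns $s$ and $t$, and both $st\le z_j$ and
$ts\le z_j$ hold on their common range.
\item The gaps lie in columns $t$ and $t'$, they span an entry $j$ of column
$s$, and $tst'\le z_j\iff t'st\le z_j$.
\end{enumerate}
A triangle is \emph{skew} if exactly one of its edges is unbalanced.
\end{definition}

A thick gap is an eye flanked by $t$ and $t'$.  Its flanks in these columns are
active and are joined to it by balanced edges.

Let $G$ be the graph of balanced edges on $\Gamma$.  For $\Gamma'\subseteq\Gamma$
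we compute $\chi(\Gamma')$ in $G$, and put
\[
\psi(\Gamma')=\chi(\Gamma')+\sum_{g\in\Gamma'}(\nu(g)-2).
\]
Consider a half $(y,s)$ of an entry, and let $N$ be the set of active gaps
spanning the entry.  If $s\le y$, the half belongs to an active gap of column
$s$, its \emph{own gap}.  The half is \emph{thick} if this gap is thick.  Let
$N'$ be the set of members of $N$ joined in $G$ to the own gap, if there is one.
Put
\[
c^*=\begin{cases}
\chi(N)&\text{if }s\not\le y,\\
\chi(N)-1+|N'|-2\chi(N')&\text{if }s\le y.
\end{cases}
\]
The \emph{excess} of the half is $c(y,s)-c^*$.  For example, if there is an own
gap and all edges are balanced, then $c^*=-1,-1,0,1$ for $|N|=0,1,2,3$.

\begin{lemma}\label{l:euler}
The cost $C(z)$ is $2\psi(\Gamma)$ plus the sum of all excesses.
\end{lemma}
\begin{proof}
Let $\delta$ be 1 if there is an own gap and 0 otherwise.  Then
\[
c^*=(|N|-\delta)-|N'|+(\chi(N)-|N|)-2(\chi(N')-|N'|).
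\]
Sum over all halves.  The first term gives $\sum_{g\in\Gamma}(2\nu(g)-2)$.  The
other three give twice the signed number of cliques of $G$ of kinds (K1), (K2)
and (K3), since these occur at two halves, two halves and one half respectively.
\end{proof}

\begin{lemma}\label{l:local}
Consider a half $(y,s)$, and name the members of $N$ by their columns.
\begin{enumerate}
\item If $s\le y$ and $t,t'\in N$ are distinct with $stt's\not\le y$, then $t$,
$t'$ and the own gap do not form a skew triangle.
\item If the half is not thick, then $N$ contains no skew triangle and the
excess is nonnegative.
\item If the half is not thick, $N'=N$, and $s$ is a left or right descent of
$y$, then $|N|\le1$.  If this half is one-sided, its excess is $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\not\le y$, then $N$ is a clique of $G$ and $c=c^*=\min(|N|,1)$.  So let
$s\le y$, and put
\[
L=\{t\in N:ts\le y\},\qquad R=\{t\in N:st\le y\}.
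\]
Then $N=L\cup R$ and $N'=L\cap R$.  If $stt's\not\le y$, then $tst'\le y$ holds
exactly when $t\in L$ and $t'\in R$.  Indeed, if a reduced word has subwords
$ts$ and $st'$ but not $tst'$, then its first $t$ and last $t'$ both lie between
its first and last $s$.  Consequently an edge among $t$, $t'$ and the own gap is
balanced exactly when it lies within one of the classes $L\setminus R$,
$R\setminus L$ and $N'\cup\{\text{own gap}\}$.  This proves (1) and the first
part of (2).  It also shows that at a half which is not thick,
\[
c^*=\kappa-1+\max(|N'|-1,0),
\]
where $\kappa$ is the number of nonempty sets among $L\setminus R$ and
$R\setminus L$.  As $|N|\le3$, we have $c^*\le1$.  This settles the case $c=1$.

Suppose $ys<y$; the case $sy<y$ is symmetric.  By \eqref{e:lift2} we have $L=N$,
and $|R|\le1$ because the half is not thick.  So $c^*\le0$, and $c^*=-1$ if
$R=N$.  The equality $R=N$ holds if also $sy<y$, or if $N'=N$.  This gives
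$c\ge c^*$ and (3).

Finally suppose $sy=ys>y$, so that $c=0$.  For $t\in N$ we have $st\le sy=ys$,
hence $st\le y$ by \eqref{e:lift1}, and likewise $ts\le y$.  So $\kappa=0$, and
it remains to exclude $N=\{t,t',t''\}$.  In that case $tst''\le y$ and
$t'st''\le y$, so $tt'st''\le y$ by the subword property.  Then
$stt'st''\le sy=ys$, and \eqref{e:lift1} gives $stt'st''\le y$.  This makes the
half thick, a contradiction.
\end{proof}

We estimate $\psi$ by deleting gaps.  Disjoint sets of gaps $X_1,\dots,X_r$,
possibly empty, form a \emph{chain} if two of their members are adjacent in $H$
exactly when they lie in the same set or in consecutive sets.  The words
``neighbor'' and ``simplicial'' always refer to $H$.

\begin{lemma}\label{l:delete}
Let $g\in\Gamma'\subseteq\Gamma$ be a gap that is not thick.  Suppose that $g$
is simplicial in $\Gamma'$, or that $g$ is wide and its neighbors in $\Gamma'$
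form a chain $X_1,\dots,X_4$.  Let $\lambda$ be the number of components formed
by its balanced neighbors.  Then the \emph{gain}
$\psi(\Gamma')-\psi(\Gamma'\setminus\{g\})$ equals $\nu(g)-1-\lambda$ and is
nonnegative.  If it is zero, then the deletion is \emph{safe}, meaning that
every unbalanced neighbor $v$ of $g$ is adjacent to a balanced neighbor $u$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:local}(1), a skew triangle of kind (K3) has its two balanced
edges at a thick gap.  By Lemma~\ref{l:local}(2), a skew triangle of kind (K2)
requires both halves of an entry in the branch column to be thick.  This never
happens, since that column contains at most one eye
(Proposition~\ref{p:structure}, whose proof does not use the present lemma).

So the balanced neighbors of $g$ induce the same graph in $G$ as in $H$.  This
graph is a chain, and each component of a chain has $\chi=1$.  The formula for
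the gain follows.  If $g$ is simplicial, then $\lambda\le1$, and zero gain forces
$\lambda=1$.  Otherwise $\lambda\le2$, and zero gain forces a balanced neighbor
in each of the cliques $X_1\cup X_2$ and $X_3\cup X_4$.
\end{proof}

In a safe deletion, the edge $uv$ is unbalanced unless the triangle $guv$ is
skew, in which case $u$ is thick.  Thus \emph{in the absence of skew triangles,
a safe deletion cannot remove all unbalanced edges.}

\begin{lemma}\label{l:cycle}
An induced cycle of $H$ of length at least $4$, whose columns generate a
simply-laced subgroup, contains a wide gap.
\end{lemma}
\begin{proof}
Let $K_j$ be the set of columns of the gaps $(i,k)$ of the cycle with
$i\le j<k$.  For each connected component of $K_j$, the sum of its simple roots
is a root.  Let $z_j$ be the product of the commuting reflections in these
roots.  The cycle has no triangle, so an end of one of its gaps is spanned by at
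most one other.  Hence a generator $s$ enters or leaves $K_j$ only as an
isolated vertex or a leaf, which multiplies or conjugates $z_j$ by $s$.  So $z$
is a path whose active gaps are those of the cycle.  All edges are balanced,
since $z_j=z_j^{-1}$.  An isolated vertex or leaf of $K_j$ is a descent of $z_j$
on both sides, so all excesses vanish.  A cycle has $\chi=0$, and
Lemma~\ref{l:euler} gives $2\le C(z)=2\sum(\nu(g)-2)$.
\end{proof}

\begin{example}\label{e:hex}
Let $h$ be an eye whose column has two neighbors, and suppose $h$ spans just one
entry from each, say $f$ and $f'$.  If $f$ and $f'$ are spanned by gaps $q$ and
$q'$ other than $h$, then $q$, $q'$ and the four flanks of $h$ form an induced
cycle of length 6.
\end{example}

\section{Proof of the 0-1 property for linear Coxeter graphs}\label{s:linear}

\begin{theorem}\label{t:linear}
Theorem~\ref{t:main} holds in types $A$, $B$, $F_4$ and $G_2$.
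\end{theorem}
\begin{proof}
By Lemma~\ref{l:two}, each gap spans exactly one entry on each side.  So no gap
is wide and the two end columns have no gaps.  In type $F_4$ this leaves at most
two gaps, and in the other types Lemma~\ref{l:cycle} applies to every cycle.
Thus $H$ is chordal.  An eye would give the cycle of Example~\ref{e:hex}, so
there are no eyes, no thick gaps and no skew triangles.

Let $z$ be a path of cost 2.  Delete simplicial gaps from $\Gamma$ until one gap
remains.  Lemma~\ref{l:delete} gives $\psi(\Gamma)\ge1$.  By
Lemmas~\ref{l:euler} and \ref{l:local}(2), all gains and all excesses are zero.
The deletions are therefore safe, so every edge was balanced.  By
Lemma~\ref{l:local}(3) no half is one-sided, and Proposition~\ref{p:reduce}
applies.
\end{proof}

\section{Wide gaps and eyes in types $D$ and $E$}\label{s:eyes}

In types $D$ and $E$, wide gaps and eyes can occur.  We show here that there are
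very few of them.

\begin{lemma}\label{l:stack}
Let $h$ be an eye that is neither first nor last in its column $s$, and let
$t,t'$ be two flanking columns.  Then there is a wide gap among $h$, the two
gaps next to it in column $s$, and its flanks in columns $t$ and $t'$.
\end{lemma}
\begin{proof}
Suppose there are $r$ and $r'$ flanks in the two columns.  The ends of the
listed gaps form a subword of length $n=r+r'+6$ in
$\langle t,s,t'\rangle\cong S_4$.  The flag variety of $S_4$ is smooth of
dimension 6, so the variety $Y$ of this subword has dimension at least $2n-6$.
By Lemma~\ref{l:dim}, the subword has a path of cost at most $12-2n<0$.  Extend
it to $\w$ by keeping it constant at the other entries.  Such an entry costs 2
at most, and costs nothing unless a listed gap spans it.

Count the pairs consisting of a listed gap and an entry of the subword that it
spans.  Columns $s$ and $t$ give at least $r+3$ pairs: two at the ends of $h$,
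$r-1$ inside $h$, one before $h$ and one after $h$.  So there are at least $n$
pairs.  If all $n-3$ listed gaps are narrow, they span at most $n-6$ other
entries.  The extended path is then nontrivial of cost at most 0, a
contradiction.
\end{proof}

Call the branch generator $o$.  The three arms, read outward, are $a$, then
$b_1,b_2$, and then $c_1,c_2,\dots$.  In type $D$ there is no $b_2$, and in type
$E$ there is no $c_5$.  The entries $e_1<\dots<e_m$ of column $o$ cut $\w$ into
\emph{segments} $S_0,\dots,S_m$.  By Lemma~\ref{l:two}, a segment contains each
of $a,b_1,c_1$ at most once, and we record it as a subset of $\{a,b,c\}$.  The
\emph{inner} segments $S_j$, with $0<j<m$, correspond to the gaps
$O_j=(e_j,e_{j+1})$ and have size at least 2.

By Lemma~\ref{l:two}, a gap in an arm spans at least one inward entry and at
most one outward entry.  It is \emph{ordinary} if it spans just one inward
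entry, and is a \emph{hook} otherwise.  Ordinary gaps are narrow.  We record
five facts.
\begin{enumerate}
\item[(F1)] The outward entries of $r$ successive ordinary gaps bound $r-1$
successive ordinary gaps.  So $a$ does not occur in two successive segments, nor
$b$ in three (two in type $D$).  In type $E$, column $c_4$ has no ordinary gap
and column $c_3$ has no two successive ones.
\item[(F2)] Two successive inward entries of a hook bound a gap that spans no
entry of the hook's column.  A hook of column $b_1$ that shares an end with an
ordinary gap spans no $b_2$, since column $b_2$ has no ordinary gap.
\item[(F3)] If $c$ occurs in three successive segments, then a gap of column $a$
or $b_1$ spanning both entries $e_j$ between them is wide.  Indeed, it forms an
induced 4-cycle with two gaps of column $c_1$ and one of column $c_2$.  In
particular, no three successive segments contain $ac,bc,ac$.
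\item[(F4)] If $c$ occurs in four successive segments, then one of the middle
two is $abc$, by Lemma~\ref{l:stack} in column $c_1$.
\item[(F5)] Let $h$ be an ordinary eye in column $c_i$ with ordinary outward
flanks.  In type $E$ we have $i=1$ by (F1).  If a gap $q\ne h$ spans the inward
entry of $h$, then $q$ or an inward flank of $h$ is wide, by
Example~\ref{e:hex}.  Such a $q$ exists whenever $i\ge2$.
\end{enumerate}

\begin{proposition}\label{p:structure}
The following hold in types $D$ and $E$.
\begin{enumerate}
\item There is at most one wide gap $g^*$, and its column contains no eye.
\item Every eye has exactly two flanking columns, and lies in column $o$ or is
an ordinary gap of arm $c$.  If there is more than one eye, then the type is
$E$, arm $c$ has no hooks, and there are exactly two eyes.  They overlap, one is
in column $c_1$, and the other is in column $o$ and has $g^*$ as a flank.
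\item After successively deleting some simplicial gaps, none of which is an eye,
the neighbors of $g^*$ form a chain $X_1,\dots,X_4$.  If $g^*$ is a flank of an
eye $h$, then $X_3=\{h\}$.  If in addition $X_1\ne\emptyset$, then $g^*$ spans
both ends of $h$, the set $X_1$ consists of one gap sharing an end with $h$, and
$X_2$ consists of all other gaps spanning that end, among them the second eye if
there is one.
\end{enumerate}
\end{proposition}
\begin{proof}
An eye in an arm needs a gap in the next column outward.  So an eye outside
column $o$ and arm $c$ requires a gap in column $b_2$, and hence a hook in column
$b_1$.  If $O_j$ is an eye, then $S_{j-1}$ and $S_{j+1}$ have size at least 2.
In the chains below, gaps that do not exist are to be omitted.

Suppose an inner segment contains both $a$ and $b$.  By (F1), both adjacent
segments lack $a$, and one of them lacks $b$ as well, so is not inner.
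Reversing $\w$ if necessary, the given segment is $S_{m-1}$, and
$S_m\subseteq\{c\}$.  In type $D$ we have $m=2$.  In type $E$, the segments
$S_{m-2},S_{m-3},S_{m-4}$ are $bc,ac,bc$ as far as they are inner.  This is the
setting of the first two cases.

\medskip
\noindent\textbf{Case 1: $S_{m-1}=abc$.}
By (F3) we have $m\le3$, and $|S_0|\le1$ if $m=3$.  So column $o$ has no eye,
arms $b$ and $c$ have no hooks, and the only wide gap is $g^*=O_{m-1}$.  Let $d$
be the entry of column $c_1$ that it spans.  Its neighbors form a chain: the gap
starting at $d$, the gap of column $c_2$ spanning $d$, the gap ending at $d$, and
the gaps of columns $a,b_1$ spanning $e_{m-1}$.

By (F5), an eye beyond column $c_1$ must be the member of $X_2$, in type $D$.  An
eye in column $c_1$ must be the member of $X_3$, with $m=3$, in type $E$.  Only
the latter has $g^*$ as a flank.  When it occurs, (F1) leaves the member of
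$X_1$ no neighbors besides $g^*$ and $X_2$, so we delete it.

\medskip
\noindent\textbf{Case 2: $S_{m-1}=ab$.}
If $m\ge4$ and $b\in S_{m-4}$, then $O_{m-2}$ with columns $a,b_1$ contradicts
Lemma~\ref{l:stack}, the hook being narrow by (F2).  So $m\le4$ and $b$ does not
occur before $S_{m-2}$.  Hence arm $b$ has no hooks and any gap of column $a$ is
narrow.  The only possible eye in column $o$ is $O_{m-2}$, flanked by $a$ and
$c_1$.

Put $g_0=O_{m-1}$.  By (F2) and induction, the hooks of arm $c$ are
$g_1,\dots,g_i$ for some $i\ge0$, where $g_j$ is the last gap of column $c_j$ and
its inward entries are the two ends of $g_{j-1}$.  None of them is an eye, and
only $g_i$ can be wide.  If it is wide, let $d$ be its outward entry.  Its
neighbors form the chain
\[
g_{i-1},\quad P,\quad B,\quad U,\quad V,\quad U'.
\]
Here $B$ is the gap preceding $g_{i-1}$ in its column, $P$ consists of the other
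gaps spanning the lower end of $g_{i-1}$, the gaps $U$ and $U'$ end and start at
$d$, and $V$ is the other gap spanning $d$.

In type $D$, each $g_j$ is the only gap of its column, and $P$ and $B$ are
absent.  We delete $g_0,\dots,g_{i-1}$ in turn, leaving $U,V,U'$.  By (F5), there
is an eye only if $g_i$ is wide, and then it is $V$.

In type $E$, we delete the gap spanning the upper end of $U'$, then $U'$, then
$V$, then $g_0$.  Each is simplicial in its turn, because column $c_4$ has no
ordinary gap.  This leaves a chain of length at most 4.  If $g^*$ is a flank of
the eye $O_{m-2}$, then $i=1$ and the chain is $\emptyset,P,O_{m-2},U$.

It remains to show that arm $c$ has no eye $h$ in type $E$.  If both outward
flanks of $h$ are ordinary, then $h$ is in column $c_1$, so $m=4$ and $h$ spans
$e_2$.  The gap of column $a$ then contradicts (F5).  Otherwise the upper outward
flank is some $g_{j+1}$, the gap $h$ immediately precedes $g_j$, and $j\le2$ by
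(F1).  The column inward of $h$ has at least four entries, which again forces
$m=4$.  Now $g_1$ is narrow, so $O_2$ with columns $a,c_1$ contradicts
Lemma~\ref{l:stack}.

\medskip
\noindent\textbf{Case 3: every inner segment is $ac$ or $bc$.}
Arm $c$ has no hooks.  No four successive segments all have size at least 2: by
(F4) and (F1) they would read $ab,bc,ac,bc$ from one end, against (F2) and (F3).
So $m\le4$, and column $o$ has at most one eye, which is $O_2$ if $m=4$.  By
(F3), at most one inner segment is $ac$, so column $b_1$ has at most one hook.  A
gap of column $b_2$ exists only if this hook is narrow, and it spans just the
ends of the hook.  An eye in column $b_1$ would then be this hook, lying in
segments $bc,ac,bc$, against (F3).

A wide gap is therefore either a gap of column $a$ around segments $bc,bc$, or
the hook of column $b_1$ spanning a $b_2$.  Both require type $E$.  In the first
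case, (F1) and (F4) let us assume that the gap starts in $S_0=\{a\}$.  In the
second, (F2) shows that column $b_1$ has no other gap, so $bc,bc$ does not occur.
Thus $g^*$ is unique and is the only gap in its column.

Suppose an eye in column $o$ has three flanking columns.  If $m=4$, two of them
avoid $g^*$ and contradict Lemma~\ref{l:stack}.  If $m\le3$, the segments read
$abc,bc,ac$ from one end, against (F3).

By (F5), there is no eye beyond column $c_1$.  In particular, if $m=4$, the
$c_1$ entries of $S_1$ and $S_3$ are not both spanned by gaps of column $c_2$,
since the gap between those two would be an eye.  So column $c_1$ has at most one
eye.  If column $o$ also has an eye $h$, then the eye in column $c_1$ spans an
end of $h$.  So does a flank of $h$ in column $a$ or $b_1$, and this flank is
wide by (F5).

Finally, let $e_j,e_{j+1}$ be the last two entries of column $o$ spanned by
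$g^*$, and let $Q_k$ be the set of other gaps spanning $e_k$.  The neighbors of
$g^*$ form the chain
\[
O_{j-1},\quad Q_j,\quad O_j,\quad Q_{j+1},\quad O_{j+1},
\]
and an eye having $g^*$ as a flank must be $O_j$.  If both $O_{j\pm1}$ exist,
then $m=4$, and we choose one whose $c_1$ entry is spanned by no gap of column
$c_2$.  It has no neighbor in column $b_2$, and by (F1), (F2) and (F4) no ordinary
gap spans its outer end.  So all of its neighbors span the end it shares with
$O_j$.  It is therefore simplicial, and we delete it.  What remains, read in the
appropriate direction, is the chain required in (3).
\end{proof}

\section{The 0-1 result for Deodhar elements of types $D$ and $E$}\label{s:de}

We repeat the proof of Theorem~\ref{t:linear}, allowing for thick gaps.  A thick
gap can lower the cost by 2.  This is repaid by $g^*$ if $g^*$ is one of its
flanks, and otherwise by one of the entries it spans.

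If column $c_1$ contains an eye, we first commute the letters between its ends.
We put the letters of arm $c$ before the others if the eye is the first gap of
its column, and after the others if it is not.  This does not change $H$.  Now
fix a nontrivial path $z$.  Recall that a skew triangle consists of a thick gap
and two flanks spanning one of its ends, and that the edge between the flanks is
the unbalanced one.

\begin{lemma}\label{l:thick}
A thick half has excess at least $-1$, and at least $0$ if it carries a skew
triangle.  If its excess is $-1$ and $|N|=2$, then it is not one-sided.
\end{lemma}
\begin{proof}
Let $t,t'$ be the flanking columns.  If $|N|=2$, then $c^*$ is $-1$ in the skew
case and $0$ otherwise, while $c\ge-1$.  A third member $t''$ of $N$ is not in a
flanking column, so $stt''s\not\le y$ and $st't''s\not\le y$.  Then $c\ge0$ by
\eqref{e:lift2}.  By Lemma~\ref{l:local}(1), the three edges from $t''$ to $t$,
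$t'$ and the own gap are all balanced or all unbalanced.  In the skew case they
are unbalanced, as $N$ is not a skew triangle, and $c^*=0$.  Otherwise $c^*=1$.
\end{proof}

\begin{lemma}\label{l:repay}
Let $h$ be a thick gap with no wide flank.  Then $h$ spans an entry $f$, neither
of whose halves is thick, for which one of the following holds.
\begin{enumerate}
\item No other active gap spans $f$, and one half of $f$ has excess $2$.
\item One other active gap $q$ spans $f$, the edge $hq$ is balanced, and both
halves of $f$ have excess $1$.
\item One other active gap $q$ spans $f$, the edge $hq$ is unbalanced, and one
half of $f$ has excess $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:stack} and Proposition~\ref{p:structure}(1), the gap $h$ is
first or last in its column $s$.  If it is not first, we reverse $\w$ and $z$.
Let $t,t'$ be the flanking columns, and let $f$ be the first entry of these
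columns spanned by $h$, say in column $t$.  It exists by Lemma~\ref{l:two}, and
$t\ne o$ by our choice of $\w$.  Column $t$ contains no eye, by
Proposition~\ref{p:structure}(2).  So the own gaps at $f$ are flanks of $h$ and
are not thick.

Put $y=z_{f-1}$.  Neither $tst'$ nor $t'st$ lies below $z_j$ before $h$ starts,
so neither lies below $y$, by \eqref{e:lift1}.  On the other hand $st'\le y$ and
$t's\le y$.  By \eqref{e:lift2}, $t$ is not a descent of $y$ on either side.  If
$ty=yt$, then $tst'\le ty=yt$, and \eqref{e:lift1} gives $tst'\le y$, which is
false.  Hence $c(y,t)=1$.

Both halves of $f$ have $c^*=-1$ if $N=\{h\}$, and $c^*=0$ if $N=\{h,q\}$.  This
gives (1) and (3).  If $hq$ is balanced, then $N'=N$ at both halves.  By
Lemma~\ref{l:local}(3), $t$ is then not a descent of $z_f$ on either side, so
$z_f=y$.  This gives (2).
\end{proof}

Put $\omega=1$ if $g^*$ exists and is a flank of a thick gap, and $\omega=0$
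otherwise.

\begin{lemma}\label{l:psi}
Let $\Gamma'\subseteq\Gamma$ be nonempty and contain all thick gaps and their
flanks.  Then $\psi(\Gamma')\ge1+\omega$.  The inequality is strict if
\begin{enumerate}
\item[(a)] $\Gamma'$ has an unbalanced edge and no skew triangle, or
\item[(b)] $\omega=0$ and $\Gamma'$ has an unbalanced edge at a thick gap.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete from $\Gamma'$ the simplicial gaps of Proposition~\ref{p:structure}(3),
and then $g^*$.  The rest is chordal by Lemma~\ref{l:cycle}, and the thick gaps
form a clique.  By Dirac's theorem we can go on deleting simplicial gaps that are
not thick.  We stop as soon as only the thick gaps remain, or a single gap if
none is thick.  At that point $\psi\ge1$ and no edge is unbalanced.  All gains
are nonnegative by Lemma~\ref{l:delete}.

Let $\omega=0$, and suppose all gains are zero, so that all deletions are safe.
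In case (a), some unbalanced edge survives every step.  In case (b), there is
only one thick gap $h$, and a safe deletion replaces an unbalanced edge $gh$ by
an unbalanced edge $uh$, since $u\ne h$ is not thick.  Either way we have a
contradiction.

Let $\omega=1$, with $g^*$ a flank of the thick gap $h$, and consider the
deletion of $g^*$.  The member $h$ of $X_3$ is a balanced neighbor.  If
$\lambda=1$, the gain is at least 1.  In case (a), either $X_1$ is empty or the
flank of $h$ in $X_2$ is also a balanced neighbor.  So $\lambda=1$ and the
deletion is safe.  As before, some other deletion must then have positive gain.

If $\lambda=2$, then the member $p$ of $X_1$ is a balanced neighbor of $g^*$ and
no member of $X_2$ is.  Since $p$ is not thick, all edges from $p$ to $X_2$ are
unbalanced.  There is such an edge, as $X_2$ contains a flank of $h$.  A second
thick gap would lie in $X_2$ and have $p$ as a flank, so there is none.  Because
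$g^*$ spans both ends of $h$, its deletion removes every skew triangle.  An
unbalanced edge remains, so a later deletion has positive gain.
\end{proof}

\begin{theorem}\label{t:de}
Theorem~\ref{t:main} holds in types $D$ and $E$.
\end{theorem}
\begin{proof}
Let $z$ be a path of cost 2.  By Proposition~\ref{p:structure}, exactly $\omega$
thick gaps have a wide flank, and at most one thick gap $h$ has none.

Suppose $h$ exists and falls under Lemma~\ref{l:repay}(3).  The total excess is
then at least $-1-2\omega$.  We claim that $\psi(\Gamma)\ge2+\omega$.  For
$\omega=0$ this is Lemma~\ref{l:psi}(b).  For $\omega=1$, the type is $E$, the
gap $h$ is in column $c_1$, and $q$ is an ordinary gap of column $c_3$.  Its only
neighbors are $h$ and two flanks of $h$, so $q$ is isolated in $G$ by
Lemma~\ref{l:local}(1).  Hence
$\psi(\Gamma)=1+\psi(\Gamma\setminus\{q\})\ge3$.  The claim and
Lemma~\ref{l:euler} give $C(z)\ge3$, a contradiction.

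Therefore the total excess is at least $-2\omega$, by Lemmas~\ref{l:local},
\ref{l:thick} and \ref{l:repay}.  Since $\psi(\Gamma)\ge1+\omega$ and $C(z)=2$,
all of these estimates are equalities.  Every thick half has excess $-1$, so
there is no skew triangle.  By Lemma~\ref{l:psi}(a), every edge is balanced.  A
half with $|N|\le1$ has excess 0 or 2, so by Lemma~\ref{l:local}(3) only thick
halves can be one-sided.  By Lemma~\ref{l:thick}, such a half has $|N|=3$, so it
belongs to the eye in column $o$.  This can happen at only one end of that eye,
since it has just two flanking columns.  Thus $z$ has at most one one-sided
half, and Proposition~\ref{p:reduce} applies.
\end{proof}

Theorems~\ref{t:linear} and \ref{t:de} together prove Theorem~\ref{t:main}.

\begin{thebibliography}{GLTV26}

\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

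\bibitem[BJ07]{BJ} S.~C. Billey and B.~C. Jones, Embedded factor patterns for
Deodhar elements in Kazhdan--Lusztig theory, \emph{Ann. Comb.} 11 (2007),
285--333.

\bibitem[BW01]{BW} S.~C. Billey and G.~S. Warrington, Kazhdan--Lusztig
polynomials for 321-hexagon-avoiding permutations, \emph{J. Algebraic Combin.}
13 (2001), 111--136.

\bibitem[Deo90]{De} V.~V. Deodhar, A combinatorial setting for questions in
Kazhdan--Lusztig theory, \emph{Geom. Dedicata} 36 (1990), 95--119.

\bibitem[Dir61]{Di} G.~A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem.
Univ. Hamburg} 25 (1961), 71--76.

\bibitem[Gau01]{Ga} S.~Gaussent, The fibre of the Bott--Samelson resolution,
\emph{Indag. Math.} 12 (2001), 453--468.

\bibitem[Ger13]{Ge} T.~C. Gern, Leading coefficients of Kazhdan--Lusztig
polynomials in type $D$, arXiv:1304.6074.

\bibitem[GLTV26]{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz,
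Webs and exponentially large mu-coefficients, arXiv:2610.34982.

\bibitem[Gre04]{Gr1} R.~M. Green, Acyclic heaps of pieces, I,
\emph{J. Algebraic Combin.} 19 (2004), 173--196.

\bibitem[Gre09]{Gr2} R.~M. Green, Leading coefficients of Kazhdan--Lusztig
polynomials and fully commutative elements, \emph{J. Algebraic Combin.} 30
(2009), 165--171.

\bibitem[Jon09]{J} B.~C. Jones, Leading coefficients of Kazhdan--Lusztig
polynomials for Deodhar elements, \emph{J. Algebraic Combin.} 29 (2009),
229--260; arXiv:0711.1391.

\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups
and Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.

\bibitem[Lus93]{L} G.~Lusztig, Tight monomials in quantized enveloping algebras,
in \emph{Quantum deformations of algebras and their representations}, Israel
Math. Conf. Proc. 7 (1993), 117--132.

\bibitem[MW03]{MW} T.~J. McLarnan and G.~S. Warrington, Counterexamples to the
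0-1 conjecture, \emph{Represent. Theory} 7 (2003), 181--195.

\bibitem[Xi05]{Xi} N.~Xi, The leading coefficient of certain Kazhdan--Lusztig
polynomials of the permutation group $S_n$, \emph{J. Algebra} 285 (2005),
136--145.

\end{thebibliography}

\end{document}
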